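\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rn}[2]{\mathrm{d}#1/\mathrm{d}#2}
\newcommand{\gain}[2]{D(P\|#1\rightsquigarrow #2)}
\newcommand{\med}{\operatorname{med}}

\begin{document}

\title{Reverse Information Projections as Limits of Bayes Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reverse information projection (RIPr) of an alternative on a composite null gives the optimal $e$-statistic. Lardy, Gr\"unwald and Harremo\"es obtained it as a limit of elements of the null, assuming a dominating measure and a finite minimax description gain. Later work dispensed with these assumptions by enlarging the null to its bipolar, or to a closure among finitely additive measures. We show that ordinary mixtures suffice. On a $\sigma$-convex set of finite measures the minimax description gain is automatically zero, and all minimizing sequences converge. For every Borel model, dominated or not, the limit gives the optimal $e$-statistic, and for every $\varepsilon>0$ some prior yields a Bayes factor with expectation at most $1+\varepsilon$ throughout the null. For composite alternatives with finite growth rates, we prove that the optimal worst-case growth rate is attained and equals the infimum divergence between Bayes mixtures whenever one of the two hypotheses is dominated. Without domination, this statement is false for Borel $e$-statistics. For universally measurable ones it is equivalent to the existence of a medial limit, and hence independent of ZFC.
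\end{abstract}

\begin{IEEEkeywords}
Reverse Information Projections, Description Gain, Bayes Factors, E-variables, Medial Limits.
\end{IEEEkeywords}

\section{Introduction}

For finite measures $\nu$ and $\lambda$ on $\Omega$, the information divergence is
\[
D(\nu\|\lambda)=\int\ln\frac{\mathrm{d}\nu}{\mathrm{d}\lambda}\dd\nu-\nu(\Omega)+\lambda(\Omega)
\]
if $\nu\ll\lambda$, and is infinite otherwise. To test a simple alternative $P$ against a null $(Q_\theta)_{\theta\in\Theta}$, a Bayesian chooses a prior $W$, forms the mixture $Q_W=\int Q_\theta\dd W$, and reports the Bayes factor $\rn{P}{Q_W}$. This is usually not an $e$-statistic, since its expectation under an individual $Q_\theta$ may be far above one. Li~\cite{Li} showed that, for a convex dominated null at finite divergence from $P$, all sequences that minimize the divergence have a common limit $\hat Q$. This is the reverse information projection (RIPr). The ratio $\rn{P}{\hat Q}$ is an $e$-statistic, and it has optimal growth rate~\cite{GHK}.

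Lardy, Gr\"unwald and Harremo\"es~\cite{LGH} extended Li's theorem to infinite divergences by minimizing the \emph{description gain}. They still need a dominating measure, and they need the minimax gain to be finite. Larsson, Ramdas and Ruf~\cite{LRR} then showed that an optimal $e$-statistic exists for arbitrary probability measures. The corresponding RIPr lies in the \emph{effective null}, a set that is defined through the $e$-statistics themselves. The most recent general duality theorems~\cite{LRR26,RLRR} use closures in the space of finitely additive measures. These results do not say whether the RIPr of an undominated null can be reached by priors. We show that it can, and that the Bayes factors along the way can be taken to be almost $e$-statistics.

\subsection{Contents and Overview}

Section~\ref{sec:background} recalls the two results that we improve. Section~\ref{sec:ripr} contains our first main result, Theorem~\ref{thm:main}: on a set closed under countable mixtures, the main theorem of~\cite{LGH} holds with neither finiteness nor domination. Theorem~\ref{thm:repair} turns any approximate projection into an approximate $e$-statistic, at the optimal square-root rate and without moment conditions. Corollary~\ref{cor:choquet} proves the conjecture on Choquet-convex hulls from~\cite[Appendix~C]{LGH}.

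Section~\ref{sec:estat} contains the second main result, Theorem~\ref{thm:borel}. For any Borel model it identifies the limit of Bayes mixtures with the RIPr of~\cite{LRR}, and it provides almost valid Bayes factors. Theorems~\ref{thm:composite} and~\ref{thm:gap} determine how far this extends to composite alternatives. Examples show that the remaining hypotheses cannot be dropped. Section~\ref{sec:summary} lists open questions, and the proofs are in the Appendix.

\section{Background}\label{sec:background}

\subsection{Preliminaries}

Let $P$ be a nonzero finite measure on a measurable space $(\Omega,\mathcal F)$. For a finite measure $Q$, the lowercase letter $q$ denotes the density \emph{with respect to $P$} of the absolutely continuous part of $Q$. Thus $P\ll Q$ if and only if $q>0$ holds $P$-a.e. The description gain is
\[
\gain{Q}{Q'}=\int\ln\frac{q'}{q}\dd P-Q'(\Omega)+Q(\Omega),\qquad
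\gain{Q}{\cC}=\sup_{Q'\in\cC}\gain{Q}{Q'},
\]
where, as in~\cite{LGH}, an undefined integral counts as $-\infty$ in the supremum.

A set $\cC$ of finite measures is \emph{$\sigma$-convex} if it contains every countable mixture of its elements that has finite mass. It is \emph{dominated} if its elements have densities with respect to one $\sigma$-finite measure $\mu$, which we may take to dominate $P$ as well. In that case the $P$-null set $N=\{\rn{P}{\mu}=0\}$ satisfies
\begin{equation}\label{eq:dominated}
\int fq\dd P=\int_{\Omega\setminus N}f\dd Q\qquad\text{for all measurable $f\ge0$ and all finite $Q\ll\mu$.}
\end{equation}

\subsection{The Reverse Information Projection}

The metric $m_P$ of~\cite{LGH} has the property that $f_n\to f$ if and only if $\int|\ln(f_n/f)|\dd P\to0$~\cite[Lemma~2]{LGH}. Their main theorem can be stated as follows.

\begin{theorem}[{Lardy et al.~\cite[Theorem~3 and Proposition~2]{LGH}}]\label{thm:LGH}
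Let $\cC$ be a convex dominated set of finite measures, one of which dominates $P$. Suppose that $\inf_{Q\in\cC}\gain{Q}{\cC}<\infty$. Then this infimum is zero, and there is a measure $\hat Q$ such that every minimizing sequence $(Q_n)$ satisfies $q_n\to\hat q$ in $m_P$ and
\[
\int\frac{\mathrm{d}P}{\mathrm{d}\hat Q}\dd Q\le P(\Omega)+Q(\Omega)-\liminf_nQ_n(\Omega)\qquad\text{for all }Q\in\cC.
\]
\end{theorem}

The convergence in $m_P$ also gives the remaining assertion of that theorem, which concerns the limit of $\int\ln(\rn{P'}{Q_n})\dd P$.

\subsection{E-statistics and Growth Rate Optimality}

Let $P$ and the elements of $\cC$ be probability measures. An \emph{$e$-statistic} is a measurable $E:\Omega\to[0,\infty]$ with $\int E\dd Q\le1$ for all $Q\in\cC$. Its \emph{growth rate} is $\int\ln E\dd P$. The \emph{effective null} $\cC_{\rm eff}$ is the set of measures $\nu$ with $\int E\dd\nu\le1$ for all $e$-statistics $E$. We write $P\ll\cC$ if every set that is null for all $Q\in\cC$ is $P$-null.

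\begin{theorem}[Larsson et al.~\cite{LRR}]\label{thm:LRR}
If $P\ll\cC$, there is a $P$-a.s.\ unique $e$-statistic $E^*$, positive and finite $P$-a.s., such that $\int E/E^*\dd P\le1$ for every $e$-statistic $E$. The measure with $P$-density $1/E^*$ belongs to $\cC_{\rm eff}$, and $\int\ln E^*\dd P=\inf_{\nu\in\cC_{\rm eff}}\int\ln(\rn{P}{\nu})\dd P$.
\end{theorem}

The statistic $E^*$ is called the \emph{numeraire}. It is the strongest $e$-statistic in the sense of~\cite{LGH}. Our proofs do not rely on Theorems~\ref{thm:LGH} and~\ref{thm:LRR}.

\section{The Reverse Information Projection}\label{sec:ripr}

Besides the description gain we use a larger quantity.

\begin{definition}
The \emph{excess} of a measure $Q\in\cC$ with $P\ll Q$ is
\[
\Delta(Q)=\sup_{Q'\in\cC}\left\{\int\frac{q'}{q}\dd P-P(\Omega)-Q'(\Omega)+Q(\Omega)\right\}.
\]
\end{definition}

Since $\ln x\le x-1$, we have $0\le\gain{Q}{\cC}\le\Delta(Q)$. For dominated probability measures, $1+\Delta(Q)$ is the largest expectation of $\rn{P}{Q}$ under the null. The excess can be infinite along a sequence whose gain tends to zero~\cite[Example~3]{LGH}.

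\begin{theorem}\label{thm:main}
Let $\cC$ be a $\sigma$-convex set of finite measures, one of which dominates $P$. Then there are a unique measure $\hat Q$ equivalent to $P$ and a unique number $\hat m\ge\hat Q(\Omega)$ for which the following hold.
\begin{enumerate}
\item $\displaystyle\inf_{Q\in\cC}\gain{Q}{\cC}=\inf_{Q\in\cC,\,P\ll Q}\Delta(Q)=0$.
\item For every $Q\in\cC$,
\begin{equation}\label{eq:pyth}
\gain{Q}{\cC}=\int\ln\frac{\hat q}{q}\dd P+Q(\Omega)-\hat m\ \ge\ \int\left(\frac{q}{\hat q}-1-\ln\frac{q}{\hat q}\right)\dd P.
\end{equation}
Every sequence in $\cC$ with $\gain{Q_n}{\cC}\to0$ satisfies $q_n\to\hat q$ in $m_P$ and $Q_n(\Omega)\to\hat m$.
\item For every $Q\in\cC$,
\begin{equation}\label{eq:foc}
\int\frac{q}{\hat q}\dd P\le P(\Omega)+Q(\Omega)-\hat m.
\end{equation}
\end{enumerate}
\end{theorem}

We call $\hat Q$ the RIPr of $P$ on $\cC$. Theorem~\ref{thm:main} contains Theorem~\ref{thm:LGH}. Indeed, the gain of an element of a convex set does not change when the set is replaced by its $\sigma$-convex hull, by the monotone convergence argument in~\cite[Theorem~7]{LGH}. Moreover, \eqref{eq:dominated} turns \eqref{eq:foc} into the inequality of Theorem~\ref{thm:LGH}. So the finiteness hypothesis of that theorem can only fail because countable mixtures have been left out.

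\begin{example}
Let $P$ be standard Cauchy, and consider the centered Gaussians. Every finite mixture of them has infinite gain: switching to a larger variance gives a log-ratio that grows quadratically, and $P$ has no second moment. Hence Theorem~\ref{thm:LGH} does not apply to the convex hull. By Theorem~\ref{thm:main}, there are countable mixtures of arbitrarily small gain. Since $P$ is a continuous scale mixture of Gaussians, \eqref{eq:dominated} and \eqref{eq:foc} give $\int1/\hat q\dd P\le1$. Together with $\int\hat q\dd P\le1$ this forces $\hat Q=P$.
\end{example}

\subsection{Approximation}

Theorem~6 of~\cite{LGH} bounds the excess by a power of the gain, assuming bounded moments of the ratios $q'/q$. No such assumption is needed if we may perturb $Q$ slightly.

\begin{theorem}\label{thm:repair}
Let $\cC$ be as in Theorem~\ref{thm:main}, and let $Q\in\cC$ have $\delta:=\gain{Q}{\cC}<\infty$. For every $\varepsilon>0$ there are $R\in\cC$ and $t\in[0,1)$ such that
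\[
t\le\delta/\varepsilon\qquad\text{and}\qquad\Delta\big((1-t)Q+tR\big)\le\varepsilon.
\]
\end{theorem}

For $\delta>0$, the choice $\varepsilon=\sqrt\delta$ makes both $t$ and the excess at most $\sqrt\delta$. This is optimal up to a constant factor, as the Bernoulli example of~\cite{LGH} shows. Let $P$ have parameter $1/2$, and let $\cC$ have parameters in $[1/4,3/4]$. The element with parameter $1/2+a$, $a>0$, has gain $\delta\sim2a^2$ and excess at least $a$. Mixing with weight $t$ moves the parameter by at most $t$. Hence $t$ and the new excess sum to at least $a\sim\sqrt{\delta/2}$.

\subsection{Convexity}

The Choquet-convex hull of $\cC$ is the smallest set that contains $\cC$ and is closed under mixtures indexed by Polish spaces. The following was conjectured in~\cite[Appendix~C]{LGH}.

\begin{corollary}\label{cor:choquet}
Let $\cC$ be a dominated $\sigma$-convex set of sub-probability measures, one of which dominates $P$, and let $\cC'$ be its Choquet-convex hull. Then $\gain{Q}{\cC'}=\gain{Q}{\cC}$ for every finite measure $Q$.
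\end{corollary}

\subsection{Discussion}

For probability measures, the existence of an optimal $e$-statistic was already known from Theorem~\ref{thm:LRR}. What Theorem~\ref{thm:main} adds is approximation from within $\cC$, with vanishing gain and vanishing excess, for arbitrary finite measures. The proof of Theorem~\ref{thm:repair} is a one-sided form of Ekeland's variational principle~\cite{Ekeland}. The passage to the limit through a Cauchy sequence follows the approach of~\cite{Li,LGH}.

\section{Optimal E-statistics}\label{sec:estat}

Inequality~\eqref{eq:foc} ignores the parts of the null distributions that are singular to $P$. An $e$-statistic has to control these too. Without domination there may be uncountably many of them, so they cannot be discarded one at a time. We show that a single $P$-null set is enough.

\begin{definition}
A \emph{Borel model} is a family $(Q_\theta)_{\theta\in\Theta}$ of finite measures on a standard Borel space $\Omega$, indexed by a nonempty standard Borel space $\Theta$, such that $\theta\mapsto Q_\theta(A)$ is measurable for each $A\in\mathcal F$. A \emph{prior} is a probability measure $W$ on $\Theta$. We write $\cM$ for the set of Bayes mixtures $Q_W=\int Q_\theta\dd W$ of finite mass.
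\end{definition}

Every nonempty Borel or analytic set of measures on a Polish space is the range of a Borel model. This covers the usual nonparametric nulls, such as those defined by moment, symmetry or shape constraints, as well as their i.i.d.\ products. The set $\cM$ is $\sigma$-convex.

\begin{proposition}\label{prop:version}
Consider a Borel model, a measurable $f:\Omega\to[0,\infty]$ and $c\in\mathbb R$. If $\int fq\dd P\le c+Q(\Omega)$ for all $Q\in\cM$, then there is a $P$-null set $N$ such that
\[
\int_{\Omega\setminus N}f\dd Q_\theta\le c+Q_\theta(\Omega)\qquad\text{for all }\theta\in\Theta.
\]
\end{proposition}

\begin{theorem}\label{thm:borel}
Consider a Borel model with $P\ll\{Q_\theta:\theta\in\Theta\}$. Then some element of $\cM$ dominates $P$, so that Theorem~\ref{thm:main} applies to $\cC=\cM$. Moreover:
\begin{enumerate}
\item Some version $\hat E$ of $\rn{P}{\hat Q}$ satisfies $\int\hat E\dd Q_\theta\le P(\Omega)+Q_\theta(\Omega)-\hat m$ for all $\theta$.
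\item For every $\varepsilon>0$ there are a prior $W$, with $P\ll Q_W\in\cM$, and a version $E$ of $\rn{P}{Q_W}$ such that
\[
\int E\dd Q_\theta\le P(\Omega)+Q_\theta(\Omega)-Q_W(\Omega)+\varepsilon\qquad\text{for all }\theta.
\]
\item If $P$ and all $Q_\theta$ are probability measures, then $\hat E$ is the numeraire, and
\begin{equation}\label{eq:duality}
\max_{E\ e\text{-statistic}}\int\ln E\dd P=\int\ln\hat E\dd P=\inf_WD(P\|Q_W).
\end{equation}
\end{enumerate}
\end{theorem}

For probability measures, part 2 says that \emph{some Bayes factor, divided by $1+\varepsilon$, is an $e$-statistic}. By~\eqref{eq:pyth}, its expected logarithm relative to the numeraire is at least $-\ln(1+\varepsilon)$. One cannot take $\varepsilon=0$, as~\cite[Example~2]{LGH} shows. The absolute continuity assumption only excludes the case in which the null can be rejected with certainty on a set of positive $P$-measure. In that case the two outer expressions in~\eqref{eq:duality} are both infinite.

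The effective null also has a description in terms of priors.

\begin{corollary}\label{cor:bipolar}
For a Borel model of probability measures, a finite measure $\nu$ belongs to the effective null if and only if $\inf_W(\nu-Q_W)^+(\Omega)=0$. In particular, the probability measures in the effective null are exactly the total variation limits of Bayes mixtures.
\end{corollary}

Some measurability assumption is necessary in Theorem~\ref{thm:borel}.

\begin{example}\label{ex:bernstein}
Let $P$ be uniform on $[0,1]$. Let $B\subset[0,1]$ be a Bernstein set, so that neither $B$ nor its complement contains an uncountable analytic set. Let $\cC$ consist of the measures $tP+(1-t)R$, where $0\le t\le1/2$ and $R$ is a probability measure carried by a countable subset of $B$.

The atoms of any Borel model with values in $\cC$ form an analytic subset of $B$, which must be countable. Hence $\cC$ is Choquet-convex, and clearly $\hat q=1/2$. But every $e$-statistic is at most $1$ on $B$, and therefore at most $1$ outside a countable set. So no version of $\rn{P}{\hat Q}=2$ is an $e$-statistic.
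\end{example}

\subsection{Composite Alternatives}

Now let $(P_\lambda)_{\lambda\in\Lambda}$ and $(Q_\theta)_{\theta\in\Theta}$ be Borel models of probability measures on the same space, and put
\[
G=\inf_{V,W}D(P_V\|Q_W),
\]
where $V$ and $W$ range over the priors on $\Lambda$ and $\Theta$. The GROW criterion of~\cite{GHK} asks for an $e$-statistic that maximizes $\inf_\lambda\int\ln E\dd P_\lambda$. This quantity is at most $G$, because $\int\ln E\dd P_V\le D(P_V\|Q_W)+\ln\int E\dd Q_W$. The full analogue of~\eqref{eq:duality} is therefore the existence of an $e$-statistic with
\begin{equation}\label{eq:grow}
\int\ln E\dd P_\lambda\ge G\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
We assume that each single alternative has a finite optimal growth rate. By~\eqref{eq:duality}, this means that
\begin{equation}\label{eq:finite}
\inf_WD(P_\lambda\|Q_W)<\infty\qquad\text{for each }\lambda\in\Lambda.
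\end{equation}

A function is \emph{universally measurable} if it is measurable for the completion of every Borel probability measure. A \emph{medial limit} is a linear functional $\med$ on $\ell^\infty$ with $\liminf\le\med\le\limsup$ that is universally measurable on $[-1,1]^\N$ and satisfies
\[
\int\med(y)\dd\nu(y)=\med\Big(\big(\textstyle\int y_n\dd\nu\big)_n\Big)
\]
for every Borel probability measure $\nu$ on $[-1,1]^\N$. Mokobodzki proved that medial limits exist under the continuum hypothesis~\cite{Meyer}. Larson proved that their nonexistence is consistent with ZFC~\cite{Larson}.

\begin{theorem}\label{thm:composite}
Consider pairs of Borel models of probability measures that satisfy~\eqref{eq:finite}.
\begin{enumerate}
\item If at least one of the two models is dominated, then some Borel $e$-statistic satisfies~\eqref{eq:grow}.
\item Every such pair admits a universally measurable $e$-statistic satisfying~\eqref{eq:grow} if and only if a medial limit exists.
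\end{enumerate}
Any $e$-statistic satisfying~\eqref{eq:grow} also satisfies
\begin{equation}\label{eq:joint}
D(P_V\|E\cdot Q_W)\le D(P_V\|Q_W)-G\qquad\text{for all }V,W.
\end{equation}
\end{theorem}

Here $E\cdot Q$ is the measure with $Q$-density $E$. Inequality~\eqref{eq:joint} says that the Bayes factors of every minimizing sequence of pairs of priors approach $E$.

The necessity in part 2 comes from one explicit testing problem. On $\Omega=[1/2,2]^\N$, let
\begin{equation}\label{eq:pair}
\cC_0=\Big\{Q:\limsup_n\int x_n\dd Q\le1\Big\},\qquad
\cA_0=\Big\{P:\liminf_n\int\ln x_n\dd P\ge\tfrac13\ln2\Big\}
\end{equation}
be the null and the alternative. For this pair the duality can fail in value, and not only in attainment. The \emph{filter dichotomy} is the statement that every filter on $\N$ containing the cofinite sets is mapped, by some finite-to-one function, to the cofinite filter or to an ultrafilter. It is consistent with ZFC~\cite{BL}.

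\begin{theorem}\label{thm:gap}
The pair~\eqref{eq:pair} satisfies~\eqref{eq:finite} and has $G=\frac13\ln2$. Every Borel $e$-statistic has $\inf_{P\in\cA_0}\int\ln E\dd P\le0$. Under the filter dichotomy, the same is true of every universally measurable $e$-statistic.
\end{theorem}

Thus, with universally measurable $e$-statistics, the optimal worst-case growth rate for~\eqref{eq:pair} is $\frac13\ln2$ in some models of ZFC and $0$ in others. Finally, \eqref{eq:finite} cannot be dropped, even on a countable sample space.

\begin{example}\label{ex:infinite}
Let $\Omega$ consist of the pairs $(j,I)$, where $j\ge1$ and $I$ is a nonempty finite interval of positive integers. Put $N_j=\lceil\exp(4^j)\rceil$. The null consists of the uniform distributions on $N_j$ points $(j,I_1),\dots,(j,I_{N_j})$ with pairwise disjoint intervals, for all $j$. The alternatives are
\[
P_y=\sum_{j\ge1}2^{-j}\delta_{(j,[y_j,y_{j+1}))},\qquad y_1<y_2<\cdots.
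\]

Each $E_n(j,I)=(1+N_j\mathbf 1_{\{n\in I\}})/2$ is an $e$-statistic. If $y_j\le n<y_{j+1}$, then $\int\ln E_n\dd P_y\ge2^j-\ln2$. Since $E_n\ge1/2$, Fatou's lemma gives $\int\ln E_n\dd P_V\to\infty$ for every prior $V$. Hence $G=\infty$.

On the other hand, let $E$ be any $e$-statistic. For each $j$ there is an $n_j$ such that $E(j,I)\le1$ whenever $\min I\ge n_j$, since otherwise $E(j,\cdot)>1$ on $N_j$ disjoint intervals. Choosing $y_j\ge n_j$ for all $j$ gives $\int\ln E\dd P_y\le0$.
\end{example}

\subsection{Related Work}

Theorem~\ref{thm:LRR} holds for arbitrary sets of probability measures, and for dominated nulls~\cite{LRR} also describes the effective null by a bipolar theorem. For arbitrary hypotheses, \cite{LRR26} expresses the minimax risk of tests, and Ram et al.~\cite{RLRR} express the GROW value of \emph{bounded} $e$-statistics, through weak-$*$ closures among finitely additive measures. The duality results that~\cite{RLRR} lists for unbounded $e$-statistics assume a simple null, compactness, or the existence of a joint projection. Theorem~\ref{thm:composite} assumes none of these and uses only countably additive priors. Examples~\ref{ex:bernstein} and~\ref{ex:infinite} and Theorem~\ref{thm:gap} show where priors stop being sufficient. A different approach to undominated testing is taken in~\cite{KK}.

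The measure-theoretic tools have a long history. Lemma~\ref{lem:choquet} below is a form of Choquet's capacitability argument~\cite{Choquet}. Proposition~\ref{prop:version} is a quantitative version of Mokobodzki's separation of a measure from a measure-convex set singular to it (see~\cite{Tal81}). It is also close in method to the duality for moduli of families of measures in~\cite{ADS}. Medial limits were used by Mokobodzki to separate two such sets~\cite{Tal81}, and they replace Koml\'os-type arguments in robust finance~\cite{BCK}. The Borel assertion of Theorem~\ref{thm:gap} is a variant of Blackwell's theorem that limits in probability cannot be identified by a Borel function~\cite{Blackwell}. The use of the filter dichotomy follows Larson~\cite{Larson}.

\section{Summary and Future Work}\label{sec:summary}

For a simple alternative and a Borel model, the RIPr is a limit of Bayes mixtures, the optimal growth rate is an infimum over priors, and suitable Bayes factors are $e$-statistics up to a factor arbitrarily close to one. For composite alternatives with finite growth rates, the duality with priors holds if one side is dominated, and it is undecidable in general.

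Two questions remain. First, Theorem~\ref{thm:repair} is an existence result, and we give no algorithm or bound on the number of mixture components. Second, we do not know whether equality of values for all pairs satisfying~\eqref{eq:finite}, without attainment, already implies that a medial limit exists.

\appendices
\section{Proofs}

\subsection{Proofs for Section~\ref{sec:ripr}}

Throughout this subsection, $\cC$ is $\sigma$-convex and $Q^*\in\cC$ dominates $P$. If $Q\in\cC$ does not dominate $P$, then $\gain{Q}{(Q+Q^*)/2}=\infty$. So every element of finite gain dominates $P$.

\begin{lemma}\label{lem:finite}
Some $Q\in\cC$ has $\gain{Q}{\cC}<\infty$.
\end{lemma}

\begin{proof}
Scaling all measures by one constant, we may assume that $P(\Omega)=1$. Choose $c_k\downarrow0$ with $P(q^*<c_k)\le2^{-k}$. Put $A_1=\{q^*\ge c_1\}$ and $A_k=\{c_k\le q^*<c_{k-1}\}$ for $k\ge2$, and omit the sets that are $P$-null. Then $a_k:=P(A_k)\le2^{1-k}$, so $H:=\sum_ka_k\ln(1/a_k)$ is finite. For $Q'\in\cC$ define
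\[
J_k(Q')=\int_{A_k}\ln q'\dd P-a_kQ'(\Omega).
\]
Jensen's inequality gives $J_k\le a_k\ln(1/a_k)$, and $J_k(Q^*)>-\infty$. Choose $Q_k\in\cC$ with $J_k(Q_k)\ge\sup_{\cC}J_k-a_k$, and put $m_k=Q_k(\Omega)$.

Let $w_k$ be the probability weights proportional to $a_k/(1+m_k)$. Then $w_k\ge a_k/(1+m_k)$ and $\sum_kw_km_k<\infty$. Hence $Q=\sum_kw_kQ_k$ belongs to $\cC$. Since $q\ge w_kq_k$, every $Q'\in\cC$ satisfies
\begin{align*}
\int_{A_k}\ln\frac{q'}{q}\dd P-a_kQ'(\Omega)
&\le J_k(Q')-J_k(Q_k)-a_km_k-a_k\ln w_k\\
&\le a_k\big(1-m_k+\ln(1+m_k)+\ln(1/a_k)\big)\le a_k\big(1+\ln(1/a_k)\big).
\end{align*}
Summing over $k$ shows that $\gain{Q}{Q'}\le1+H+Q(\Omega)$ whenever this gain is defined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
For $Q'\in\cC$ we have $\ln^+(q'/q)\le\ln2+\ln\frac{q+q'}{2q}$ and $\gain{Q}{(Q+Q')/2}\le\delta$. Therefore
\begin{equation}\label{eq:posi}
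\int\ln^+\frac{q'}{q}\dd P\le P(\Omega)\ln2+\delta+\frac{Q'(\Omega)-Q(\Omega)}2.
\end{equation}
This has two consequences. First, if $\gain{Q}{Q'}\ge0$, then
\begin{equation}\label{eq:mass}
Q'(\Omega)\le Q(\Omega)+2\delta+2P(\Omega)\ln2.
\end{equation}
Second, $\ln(q'/q)$ is integrable whenever $q'/q$ is bounded away from zero. All measures between which gains are taken below have this property, so the gains are finite and add along chains.

For $s\ge0$, call $Q''$ an \emph{$s$-step} from $Q'$ if
\[
Q''=e^{-s}Q'+(1-e^{-s})R\ \text{ for some }R\in\cC,\qquad\text{and}\qquad\gain{Q'}{Q''}\ge\varepsilon s.
\]
By convexity, an $s$-step followed by an $s'$-step is an $(s+s')$-step. Every $s$-step from $Q$ has $s\le\delta/\varepsilon$.

Start from $Q_0=Q$. Given $Q_n$, let $\sigma_n$ be the supremum of the $s$ for which an $s$-step from $Q_n$ exists. Take an $s_n$-step $Q_{n+1}=e^{-s_n}Q_n+(1-e^{-s_n})R_n$ with $s_n\ge\sigma_n/2$. The sums $S_n=\sum_{i<n}s_i$ increase to some $S\le\delta/\varepsilon$, and so $\sigma_n\to0$. The measures
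\[
e^{S_n}Q_n=Q+\sum_{i<n}\big(e^{S_{i+1}}-e^{S_i}\big)R_i
\]
increase, and their masses are bounded by~\eqref{eq:mass}. Write their limit as $e^SQ_\infty$. Then $Q_\infty$ is a countable mixture of finite mass, so it belongs to $\cC$. By monotone convergence,
\[
\gain{Q_n}{Q_\infty}=\lim_k\gain{Q_n}{Q_k}\ge\varepsilon(S-S_n).
\]
Together with $\sigma$-convexity, applied to the tail of the series, this shows that $Q_\infty$ is an $(S-S_n)$-step from $Q_n$ for every $n$. In particular, $Q_\infty=(1-t)Q+tR$ with $R\in\cC$ and $t=1-e^{-S}\le\delta/\varepsilon$.

An $s$-step from $Q_\infty$ with $s>0$ would give $\sigma_n\ge s$ for all $n$, so there is none. Hence, for all $Q'\in\cC$ and $u\in(0,1)$,
\[
\int\ln\Big(1+u\Big(\frac{q'}{q_\infty}-1\Big)\Big)\dd P-u\big(Q'(\Omega)-Q_\infty(\Omega)\big)<-\varepsilon\ln(1-u).
\]
Divide by $u$ and let $u\downarrow0$. The integrand divided by $u$ is at least $-2\ln2$ for $u\le1/2$, and it converges to $q'/q_\infty-1$. Fatou's lemma gives $\Delta(Q_\infty)\le\varepsilon$.
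\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 follows from Lemma~\ref{lem:finite} and Theorem~\ref{thm:repair}. Fix $Q_n\in\cC$ with finite $\Delta_n:=\Delta(Q_n)\to0$. Adding the inequalities that define $\Delta_n$ and $\Delta_k$, and using $x+1/x-2\ge(\ln x)^2$, we get
\[
\int\Big(\ln\frac{q_k}{q_n}\Big)^2\dd P\le\int\Big(\frac{q_k}{q_n}+\frac{q_n}{q_k}-2\Big)\dd P\le\Delta_n+\Delta_k.
\]
So $\ln(q_n/q_1)$ is Cauchy in $L_2(P)$. Thus there is a $\hat q:\Omega\to(0,\infty)$ with $\ln(q_n/\hat q)\to0$ in $L_2(P)$, and hence in $L_1(P)$. Since
\[
Q_n(\Omega)-Q_k(\Omega)\le\Delta_n-\int\ln\frac{q_k}{q_n}\dd P,
\]
the masses are Cauchy too. Let $\hat m$ be their limit and put $\hat Q=\hat q\cdot P$. Fatou's lemma along an a.e.\ convergent subsequence gives $\hat Q(\Omega)\le\hat m$ and~\eqref{eq:foc}. This proves part 3.

For a finite measure $Q$, write $\Gamma(Q)=\int\ln(\hat q/q)\dd P+Q(\Omega)-\hat m$ when the integral is defined. If $Q$ satisfies~\eqref{eq:foc}, then $\ln(\hat q/q)$ has integrable negative part, and~\eqref{eq:foc} gives
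\begin{equation}\label{eq:gamma}
\Gamma(Q)\ge\int\Big(\frac q{\hat q}-1-\ln\frac q{\hat q}\Big)\dd P\ge0.
\end{equation}
Now let $Q$ be any finite measure, let $Q'$ satisfy~\eqref{eq:foc}, and suppose that $\gain{Q}{Q'}$ is defined and exceeds $-\infty$. In the decomposition
\[
\ln\frac{q_n}q=\ln\frac{q'}q+\ln\frac{\hat q}{q'}+\ln\frac{q_n}{\hat q},
\]
every term has integrable negative part. Integrating yields
\begin{equation}\label{eq:compare}
\lim_n\gain{Q}{Q_n}=\Gamma(Q)=\gain{Q}{Q'}+\Gamma(Q')\ge\gain{Q}{Q'}.
\end{equation}
For $Q\in\cC$, the measure $Q'=(Q+Q^*)/2$ meets these conditions. So~\eqref{eq:compare} gives $\gain{Q}{\cC}=\Gamma(Q)$, and with~\eqref{eq:gamma} this is~\eqref{eq:pyth}.

For each $\eta>0$ there is a constant $K_\eta$ with $|\ln x|\le\eta+K_\eta(x-1-\ln x)$ for all $x>0$. Hence, along any sequence whose gain tends to zero, \eqref{eq:pyth} gives $\int|\ln(q/\hat q)|\dd P\to0$, and then $Q(\Omega)\to\hat m$. This proves part 2, and also uniqueness.
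\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:choquet}]
By~\eqref{eq:dominated} and Tonelli's theorem, the sub-probability measures that are dominated by $\mu$ and satisfy~\eqref{eq:foc} form a Choquet-convex set. This set contains $\cC$, and hence $\cC'$. For $Q'\in\cC'$ with $\gain{Q}{Q'}>-\infty$, \eqref{eq:compare} gives $\gain{Q}{Q'}\le\gain{Q}{\cC}$. The reverse inequality between the suprema holds because $\cC\subseteq\cC'$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:estat}}

We use four standard facts.
\begin{enumerate}
\item[(F1)] Every standard Borel space carries a compact metrizable topology that generates its $\sigma$-algebra. A Borel map from a standard Borel space to a Polish space is continuous for some Polish topology on its domain with the same Borel sets~\cite[Theorems 15.6 and 13.11]{Kechris}. We fix a compact topology on $\Omega$ and give measures the weak topology.
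\item[(F2)] For measurable $g_n:\Omega\to[0,\infty]$ and a finite measure $\mu$, there are $\tilde g_n\in\operatorname{conv}(g_n,g_{n+1},\dots)$ that converge $\mu$-a.e.\ in $[0,\infty]$ (\cite[Lemma~A1.1]{DS}; see also~\cite{LRR}).
\item[(F3)] Let $X$ be compact and convex, and let $Y$ be convex. If $\Phi:X\times Y\to\mathbb R$ is continuous and affine in $x$ and concave in $y$, then $\min_x\sup_y\Phi=\sup_y\min_x\Phi$~\cite{Fan}.
\item[(F4)] For probability measures, $D(P\|Q)=\sup_{f\in C(\Omega)}\{\int f\dd P-\int e^f\dd Q+1\}$. This is the Donsker--Varadhan formula~\cite[Lemma~1.4.3]{DE}, with an additive constant in $f$ left free. In particular, $D$ is jointly lower semicontinuous.
\end{enumerate}

\begin{lemma}\label{lem:choquet}
Let $\Theta$ be a Polish space in which certain subsets are called good. Suppose that subsets of good sets are good, that unions of increasing sequences of good sets are good, and that every compact set has a good neighborhood. Then $\Theta$ is good.
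\end{lemma}

\begin{proof}
Suppose not, and fix a complete metric. Put $A_0=\Theta$. Given a closed set $A_{n-1}$ that is not good, cover $\Theta$ by countably many closed balls of radius $1/n$. The intersection of $A_{n-1}$ with some finite union of these balls is not good. Call it $A_n$.

Any sequence with $\theta_n\in A_n$ is totally bounded, so it has a subsequence that converges to a point of $K=\bigcap_nA_n$. Hence $K$ is compact, and every neighborhood of $K$ contains some $A_n$. Then no neighborhood of $K$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:version}]
We may assume that $f$ is bounded: otherwise apply the result to each $f\wedge k$ and take the union of the null sets. Put $R_\theta=f\cdot Q_\theta$ and $b(\theta)=c+Q_\theta(\Omega)$. The hypothesis implies $b\ge0$. By (F1) we may assume that $\Theta$ is Polish and that $\theta\mapsto(R_\theta,b(\theta))$ is continuous.

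Fix $\eta>0$. Call $A\subseteq\Theta$ good if there is a Borel $h:\Omega\to[0,1]$ with
\[
\int(1-h)\dd P\le\eta\qquad\text{and}\qquad\int h\dd R_\theta\le b(\theta)+\eta\quad\text{for all }\theta\in A.
\]
Subsets of good sets are good. Suppose that $A_n\uparrow A$, with witnesses $h_n$. Take convex combinations $\tilde h_n$ that converge $P$-a.e., as in (F2), and put $h=\liminf_n\tilde h_n$ at every point. Dominated convergence under $P$ and Fatou's lemma under each $R_\theta$ show that $h$ is a witness for $A$.

Let $K$ be compact and nonempty, and put $L=1+\max_Kb/\eta$. For continuous $h:\Omega\to[0,1]$ and a prior $W$ on $K$, let
\[
\Phi(W,h)=L\int(1-h)\dd P+\int h\dd R_W-\int b\dd W.
\]
For fixed $W$ we have $Q_W\in\cM$. Choose a set of full $P$-measure on which the singular part of $Q_W$ vanishes, and approximate its indicator in $L_1(P+R_W)$ by such functions $h$. This gives
\[
\inf_h\Phi(W,h)\le\int fq_W\dd P-c-Q_W(\Omega)\le0.
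\]
The priors on $K$ form a compact convex set. By (F3) applied to $-\Phi$, there is a continuous $h$ with $\Phi(\delta_\theta,h)<\eta$ for all $\theta\in K$. It follows that $\int(1-h)\dd P\le(\eta+\max_Kb)/L=\eta$, and that $\int h\dd R_\theta<b(\theta)+\eta$ on $K$. By continuity, the last inequality holds on a neighborhood of $K$.

By Lemma~\ref{lem:choquet}, $\Theta$ is good for every $\eta$. Let $h_k$ be a witness for $\eta=2^{-k}$, and put $h=\liminf_kh_k$. Then $h=1$ holds $P$-a.e., because $\sum_k\int(1-h_k)\dd P<\infty$. Fatou's lemma gives $\int h\dd R_\theta\le b(\theta)$ for all $\theta$. Take $N=\{h<1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
By $\sigma$-convexity, some $Q^*\in\cM$ maximizes $P(q^*>0)$. Then the density $q$ of every $Q\in\cM$ vanishes $P$-a.e.\ on $B=\{q^*=0\}$. Proposition~\ref{prop:version} with $f=\infty\cdot\mathbf 1_B$ and $c=0$ gives a $P$-null set $N$ with $Q_\theta(B\setminus N)=0$ for all $\theta$. The assumption on $P$ now yields $P(B)=0$, that is, $P\ll Q^*$.

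For part 1, apply Proposition~\ref{prop:version} to~\eqref{eq:foc}, with $f=1/\hat q$ and $c=P(\Omega)-\hat m$, and put $\hat E=\mathbf 1_{\Omega\setminus N}/\hat q$.

For part 2, Theorem~\ref{thm:main} provides a $Q_W\in\cM$ with $\Delta(Q_W)\le\varepsilon$. Apply Proposition~\ref{prop:version} with $f=1/q_W$ and $c=P(\Omega)-Q_W(\Omega)+\varepsilon$. Enlarge the $P$-null set $N$ so that it carries the singular part of $Q_W$. Then $E=\mathbf 1_{\Omega\setminus N}/q_W$ is a version of $\rn{P}{Q_W}$ with the required property.

For part 3, we have $\hat m=1$, so $\hat E$ is an $e$-statistic. Take $Q_n\in\cM$ with $q_n\to\hat q$ both in $m_P$ and $P$-a.e. For any $e$-statistic $E$, Fatou's lemma gives
\[
\int\frac E{\hat E}\dd P=\int E\hat q\dd P\le\liminf_n\int Eq_n\dd P\le\liminf_n\int E\dd Q_n\le1.
\]
So $\hat E$ is the numeraire, and by Jensen's inequality it maximizes the growth rate. Finally, $D(P\|Q_W)=-\int\ln q_W\dd P$. This is at least $-\int\ln\hat q\dd P$ by~\eqref{eq:pyth}, and it converges to that value, possibly $\infty$, along $(Q_n)$.
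\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bipolar}]
For a bounded $e$-statistic we have $\int E\dd\nu\le1+(\sup E)\,(\nu-Q_W)^+(\Omega)$. With monotone convergence, this proves sufficiency.

Conversely, suppose that the infimum is positive, and take densities with respect to $P=\nu$. Since $(\nu-Q_W)^+(\Omega)=\int(1-q_W)^+\dd\nu$, the constant $1$ has positive distance in $L_1(\nu)$ from the convex set $\{g:g\le q_W\text{ for some }W\}$. The Hahn--Banach theorem gives a separating $f\in L_\infty(\nu)$, which is nonnegative because the set is downward closed. After scaling, $\int fq_W\dd\nu\le1<\int f\dd\nu$ for all $W$. By Proposition~\ref{prop:version} with $c=0$, some version of $f$ is an $e$-statistic. Hence $\nu$ is not in the effective null.
\end{proof}

For the composite case, let $\psi(\rho,x)=\rho\ln(\rho/x)-\rho+x$ for $\rho\ge0$, extended continuously to $x\in[0,\infty]$, with $\psi(0,x)=x$. It is convex in $x$, and $\psi(\rho,x)\ge\max\{0,x/2-\rho\ln2\}$. For probability measures with $D(P\|Q)<\infty$, put
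\[
L_{P,Q}(E)=\int\psi\big(\rn{P}{Q},E\big)\dd Q.
\]
This is finite if and only if $E\in L_1(Q)$ and $\ln E\in L_1(P)$. In that case
\begin{equation}\label{eq:L}
L_{P,Q}(E)=D(P\|E\cdot Q)=D(P\|Q)-\Big(\int\ln E\dd P-\int E\dd Q+1\Big).
\end{equation}
Let $Z=\{(\lambda,W):D(P_\lambda\|Q_W)<\infty\}$. By (F4), this is a Borel subset of a standard Borel space. For $z=(\lambda,W)\in Z$, write $P_z=P_\lambda$, $Q_z=Q_W$, $\rho_z=\rn{P_z}{Q_z}$ and $L_z=L_{P_z,Q_z}$.

\begin{lemma}\label{lem:limit}
Suppose that the $P_\lambda$ are dominated and call Borel functions admissible, or suppose that a medial limit exists and call universally measurable functions admissible. Then for any admissible $E_n:\Omega\to[0,\infty]$ there is an admissible $E$ with $L_z(E)\le\limsup_nL_z(E_n)$ for all $z\in Z$.
\end{lemma}

\begin{proof}
In the first case, let $\mu$ be a finite dominating measure. Take $\tilde E_n$ as in (F2), and put $E=\liminf_n\tilde E_n$. On $\{\rho_z>0\}$ the measure $Q_z$ is equivalent to $P_z$, so $\tilde E_n\to E$ holds $Q_z$-a.e.\ there. On $\{\rho_z=0\}$ we have $\psi(\rho_z,x)=x$. Hence $\psi(\rho_z,E)\le\liminf_n\psi(\rho_z,\tilde E_n)$ holds $Q_z$-a.e. Fatou's lemma and convexity give the claim.

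In the second case, extend $\med$ to $[0,\infty]^\N$ by $\med(a)=\sup_k\med(a\wedge k)$. The extension is monotone and positively homogeneous. It is additive because $(a+b)\wedge k\le a\wedge k+b\wedge k\le(a+b)\wedge2k$.

Let $g_n\ge0$ be universally measurable and let $\nu$ be a probability measure. Replace the $g_n$ by Borel functions equal to them $\nu$-a.e., and apply the definition of $\med$ to the law of $(g_n\wedge k)_n$. Letting $k\to\infty$ shows that $\med((g_n)_n)$ is $\nu$-measurable and that
\[
\int\med\big((g_n)_n\big)\dd\nu\le\limsup_n\int g_n\dd\nu.
\]
Next, $\psi(\rho,\cdot)$ is the supremum of its tangent lines. If $\alpha x+\beta$ is one of them, move the terms with negative coefficients in $\alpha a_n+\beta\le\psi(\rho,a_n)$ to the right and apply $\med$. This yields $\psi(\rho,\med(a))\le\med((\psi(\rho,a_n))_n)$. The last two inequalities show that $E=\med((E_n)_n)$ has the required property.
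\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:composite}, except for the necessity in part 2]
If the null is dominated, then by~\eqref{eq:finite} so is the alternative. Hence Lemma~\ref{lem:limit} is available in all cases. Note that $G<\infty$ by~\eqref{eq:finite}. By (F1), give $Z$ a Polish topology in which $z\mapsto(P_z,Q_z)$ is continuous.

Fix $c<G$. Call $A\subseteq Z$ good if some admissible $E$ satisfies $L_z(E)\le D(P_z\|Q_z)-c$ for all $z\in A$. Subsets of good sets are good, and by Lemma~\ref{lem:limit} so are increasing unions.

Let $K\subseteq Z$ be compact and nonempty. For a prior $U$ on $K$, the measures $\int P_z\dd U$ and $\int Q_z\dd U$ are Bayes mixtures of the two models, so their divergence is at least $G$. By (F4) and (F3), there is a continuous $f$ with
\[
\int f\dd P_z-\int e^f\dd Q_z+1>c
\]
for all $z\in K$, and hence on a neighborhood of $K$. By~\eqref{eq:L}, this neighborhood is good, with witness $e^f$.

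Lemma~\ref{lem:choquet} shows that $Z$ is good for every $c<G$. One more application of Lemma~\ref{lem:limit}, with $c\uparrow G$, gives an admissible $E$ such that
\[
\int\ln E\dd P_\lambda-\int E\dd Q_W+1\ge G\qquad\text{for all }(\lambda,W)\in Z,
\]
with both integrals finite.

Given $\lambda$, choose $W$ with $(\lambda,W)\in Z$. Then $(\lambda,tW+(1-t)\delta_\theta)\in Z$ for all $\theta$ and $t\in(0,1)$. Letting $t\downarrow0$ shows that $s:=\sup_\theta\int E\dd Q_\theta$ is finite and that $\int\ln E\dd P_\lambda\ge G+s-1$. Also $s>0$, because $E>0$ holds $P_\lambda$-a.s.\ and $P_\lambda\ll Q_W$. Thus $E/s$ is an $e$-statistic with
\[
\int\ln(E/s)\dd P_\lambda\ge G+s-1-\ln s\ge G\qquad\text{for all }\lambda.
\]

Finally, if an $e$-statistic satisfies~\eqref{eq:grow} and $D(P_V\|Q_W)<\infty$, then $\int E\dd Q_W\le1$ and $G\le\int\ln E\dd P_V<\infty$. So~\eqref{eq:joint} follows from~\eqref{eq:L}.
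\end{proof}

\begin{lemma}\label{lem:pair}
The pair~\eqref{eq:pair} is a pair of Borel models that satisfies~\eqref{eq:finite} and has $G=\frac13\ln2$.
\end{lemma}

\begin{proof}
Both sets are Borel, so each is a Borel model indexed by itself. By Fatou's lemma, both are closed under mixtures. Let $\mathbf a$ and $\mathbf b$ be the constant sequences with values $1/2$ and $2$. For every $P$ we have $\frac13P+\frac23\delta_{\mathbf a}\in\cC_0$, which gives~\eqref{eq:finite}. The inequality $D(P\|Q)\ge\int\ln x_n\dd P-\int x_n\dd Q+1$ gives $G\ge\frac13\ln2$. Equality is attained by $P_0=\frac13\delta_{\mathbf a}+\frac23\delta_{\mathbf b}$ and $Q_0=\frac23\delta_{\mathbf a}+\frac13\delta_{\mathbf b}$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{thm:composite}, part 2]
Let $E$ be a universally measurable $e$-statistic that satisfies~\eqref{eq:grow} for the pair~\eqref{eq:pair}. Applying~\eqref{eq:joint} to $(P_0,Q_0)$ gives $E(\mathbf a)=1/2$ and $E(\mathbf b)=2$.

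Let $\nu$ be any probability measure on $\Omega$. There is a probability measure $\nu'$ on $\{\mathbf a,\mathbf b\}$ for which $\frac14\nu+\frac34\nu'$ meets the constraint defining $\cC_0$ with equality. There is another for which it meets the constraint defining $\cA_0$ with equality. Since $E$ agrees with every coordinate on $\{\mathbf a,\mathbf b\}$, it follows that
\[
\int E\dd\nu\le\limsup_n\int x_n\dd\nu,\qquad\int\ln E\dd\nu\ge\liminf_n\int\ln x_n\dd\nu.
\]
Put $u_n=x_n-1$. We have $\ln E\le E-1$, and $\ln(1+u)\ge u-u^2$ for $u\ge-1/2$. Therefore
\begin{equation}\label{eq:sandwich}
\liminf_n\int(u_n-u_n^2)\dd\nu\le\int(E-1)\dd\nu\le\limsup_n\int u_n\dd\nu.
\end{equation}

For $y\in\ell^\infty$ and integers $k\ge\max\{1,2\|y\|_\infty\}$, define $M_k(y)=k\,(E(1+y/k)-1)$. Applying~\eqref{eq:sandwich} to $\nu=(k\delta_{1+y/k}+l\delta_{1-y/l})/(k+l)$ gives
\[
-\|y\|_\infty^2\Big(\frac1k+\frac1l\Big)\le M_k(y)+M_l(-y)\le0.
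\]
Hence $M_k$ converges, uniformly on bounded sets, to an odd function $M$. This function is universally measurable on every cube $[-r,r]^\N$.

Now let $\nu$ be a Borel probability measure on such a cube. Apply~\eqref{eq:sandwich} to its image under $y\mapsto1+y/k$, multiply by $k$, and let $k\to\infty$. This gives
\[
\liminf_n\int y_n\dd\nu\le\int M\dd\nu\le\limsup_n\int y_n\dd\nu.
\]
In particular, $\liminf\le M\le\limsup$. With $\bar y=(\int y_n\dd\nu)_n$, the same inequalities for $(\nu+\delta_{-\bar y})/2$ give $\int M\dd\nu=M(\bar y)$. Taking $\nu$ finitely supported shows that $M$ is affine, and hence linear because $M(0)=0$. So $M$ is a medial limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The first assertion is Lemma~\ref{lem:pair}. Suppose that $E$ is a universally measurable $e$-statistic with $\int\ln E\dd P\ge c>0$ for all $P\in\cA_0$. For $J\subseteq\N$, let $x^J$ equal $2$ on $J$ and $1/2$ elsewhere. For a finitely supported probability measure $\nu$ on the subsets of $\N$, put $\sigma(\nu)=\limsup_n\nu\{J:n\in J\}$. If $\sigma(\nu)\le1/3$, then the law of $x^J$ belongs to $\cC_0$ and the law of $x^{\N\setminus J}$ belongs to $\cA_0$.

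\emph{Claim.} Let $g\ge-2$ be a function of $J$ such that $\int g\dd\nu\le0$ whenever $\sigma(\nu)\le1/3$. Then there is a finitely additive probability $\mu$ on $\N$, vanishing on finite sets, with $g(J)\le6\mu(J)$ for all $J$.

If $\sigma(\nu)>1/3$, apply the hypothesis to $w\nu+(1-w)\delta_\emptyset$ with $w=1/(3\sigma(\nu))$. This shows that $\int g\dd\nu\le6\sigma(\nu)$, which therefore holds for all $\nu$. We now use the Mazur--Orlicz theorem~\cite{MO}: if $p$ is sublinear and $\sum_iw_i\beta_{t_i}\le p(\sum_iw_iv_{t_i})$ for all finite convex combinations, then some linear functional $\ell\le p$ satisfies $\ell(v_t)\ge\beta_t$ for all $t$. Take $p=\limsup$ on $\ell^\infty$, $v_J=\mathbf 1_J$ and $\beta_J=g(J)/6$. Then $\mu(J)=\ell(\mathbf 1_J)$ proves the claim.

Applying the claim to $g(J)=E(x^J)-1$ gives a measure $\mu_0$, and also the bound $E(x^J)\le7$. We can therefore apply it to $g(J)=c-\ln E(x^{\N\setminus J})$, which gives a measure $\mu_1$. Put
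\[
\mu=\frac{\mu_0+\mu_1}2,\qquad\mathcal U=\{J:\mu(J)=1\},\qquad\mathcal B=\{J:E(x^J)>1\}.
\]
Then $\mathcal B$ contains the filter $\mathcal U$ and is disjoint from its dual ideal $\{J:\mu(J)=0\}$.

No finite-to-one function $\phi$ maps $\mathcal U$ to the cofinite filter. Indeed, an uncountable almost disjoint family of infinite sets contains a set $J$ with $\mu(\phi^{-1}J)=0$. The complement of $J$ lies in the image filter but is not cofinite.

By Talagrand's theorem~\cite{Tal80}, a filter containing the cofinite sets is meager if and only if some finite-to-one image of it is the cofinite filter. So $\mathcal U$ is nonmeager. Since $\mathcal U$ and its dual ideal are invariant under finite changes, both are nonmeager in every nonempty open set. Hence $\mathcal B$ lacks the Baire property, and $E$ is not Borel.

Under the filter dichotomy, some finite-to-one $\phi$ maps $\mathcal U$ to a nonprincipal ultrafilter. This ultrafilter equals $\{J:\phi^{-1}J\in\mathcal B\}$, so it is universally measurable. That contradicts Sierpi\'nski's theorem~\cite{Sier} that a nonprincipal ultrafilter is not measurable for the coin-tossing measure.
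\end{proof}

\end{document}
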